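# ENERGY DECAY IN BURGERS TURBULENCE WITH A BOUNDED INITIAL POTENTIAL. THREE STAGES IN TWO DIMENSIONS.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Burgers equation when the initial potential is a lattice gaussian free field restricted to $|h|\le H$. In two dimensions we prove that the kinetic energy passes through three stages, $t^{-1}$, $t^{-3/2}$, $t^{-2}$. The energy is determined up to absolute constants, uniformly in time, in $H$ and in small viscosity $\nu\ge0$. The crossover times are $\ell^2$ and $\ell^2/\nu^2$, where $\ell=H^{3/8}\exp(\sqrt{\pi/2}\,H)$. In every dimension we find the amplitudes of the last two stages and the whole crossover between them, exactly in the limit of small viscosity. They depend on the initial distribution through one number, the probability density at the wall.

PACS Numbers: 05.40.-a, 47.27.eb

---

The Burgers equation is one of the few models of turbulence in which the decay of a random initial condition can be followed to the end. Esipov$^1$ asked how this decay changes when the gaussian weight $\exp[-(1/4D)\int(\nabla h)^2]$ of the initial potential is supplemented by a bound $|h|\le H$, and called the resulting distribution $Q_2$. In one dimension he found three stages, $t^{-2/3}$, $t^{-2}$, $t^{-3/2}$. In two dimensions he proposed a law $t^{-1}\ln^{-1/2}t$, ending in an abrupt drop when $\ln t\sim H^2/D$. His calculation imposes the bound by mirror images, which folds a free field into the interval. Restricting the weight, as in the definition of $Q_2$, gives a different and non-gaussian field. That field is the subject of this paper.

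Later work on bounded potentials has mostly used independent cells or Poisson points$^{2-5}$, for which the late decay exponents are known. Rigorous Poisson limits for weakly correlated potentials are given in Ref. 6. For an unbounded, logarithmically correlated potential, Fyodorov, Le Doussal and Rosso$^7$ predicted $E\propto1/t$ by replica and freezing arguments. The free field between two walls is known to be massive$^8$, and Sakagawa$^9$ found the exponential rate at which its mass vanishes as $H$ grows. We know of no earlier determination of the energy decay for this field.

We obtain two results, in the units of Section 1. First, in two dimensions there are absolute constants $\nu_0,t_0>0$ such that for all $H\ge1$, $0\le\nu\le\nu_0$ and $t\ge t_0$,

$$E(t)\asymp\min\Big\{\frac1t,\ \frac{\ell}{t^{3/2}},\ \frac{\ell^2}{\nu t^2}\Big\},\qquad \ell=H^{3/8}e^{\sqrt{\pi/2}\,H}.\tag{1}$$

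Here $\asymp$ means that the ratio lies between two positive absolute constants. Thus the first stage has no logarithm, it ends when $\ln t$ is proportional to $H$, and it is followed by a new power law instead of a drop.

Second, in any dimension $d\ge1$, let $\rho$ be the probability density of the initial height at the wall. At late times and small viscosity

$$E(t)\simeq\frac{\delta}{t}\,\Theta\Big(\frac{\delta}{2\nu}\Big),\qquad \delta=(\rho\,t^{d/2})^{-2/(d+2)},\tag{2}$$

where the function $\Theta$ is explicit. The precise statement is in Section 4. The exponents in (2) are those of independent cells$^{2-4}$. What is new is that they hold for the correlated field, with exact amplitudes, and in $d=2$ uniformly in $H$.

The standard results that we use are stated in Appendix A and referred to as (A1)–(A7). Constants $c,C$ depend only on $d$ unless indicated.

## 1. Burgers equation with a lattice initial condition

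The velocity is ${\bf v}=-\nabla h$, where

$$\partial_th=\nu\nabla^2h+\tfrac12(\nabla h)^2 .\tag{3}$$

For a finite set $\Lambda\subset\mathbb Z^d$, let $P_\Lambda$ be the gaussian measure with weight $\exp[-\frac12\sum(\phi_x-\phi_y)^2]$. The sum runs over lattice bonds, and $\phi=0$ outside $\Lambda$. Let $\mu_\Lambda$ be $P_\Lambda$ conditioned on $|\phi_x|\le H$ for all $x$. The distribution $Q_2$ is the limit $\mu$ of $\mu_\Lambda$ as $\Lambda\uparrow\mathbb Z^d$, see (A2). We take $H\ge1$ and write $B_N=[-N,N]^d\cap\mathbb Z^d$.

In the two-dimensional notation of Ref. 1, with cut-off $a$ and non-linearity $\lambda$, our $H,\nu,t$ stand for $H/\sqrt{2D}$, $\nu/(\lambda\sqrt{2D})$ and $\lambda\sqrt{2D}\,t/a^2$.

The initial potential $h_o$ equals $\phi_x$ on the cell ${\cal C}_x=x+U+[-\frac12,\frac12]^d$. The independent shift $U$ is uniform in $[-\frac12,\frac12]^d$ and makes $h_o$ homogeneous. All estimates below are uniform in $U$. Brackets $\langle\cdot\rangle$ denote averages, and $E(t)=\frac12\langle(\nabla h)^2\rangle$.

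Put $\beta=1/2\nu$ and $g_t(y)=(4\pi\nu t)^{-d/2}e^{-y^2/4\nu t}$. The Hopf–Cole solution is $h=\beta^{-1}\ln(g_t*e^{\beta h_o})$. For $\nu=0$ it is $h(x,t)=\sup_y[h_o(y)-(x-y)^2/2t]$. We define

$$W(t)=\Big\langle\frac1\beta\ln\int dy\,e^{\beta[h_o(y)-y^2/2t]}\Big\rangle=\langle h\rangle+\nu d\ln(4\pi\nu t),\tag{4}$$

with $W=\langle h\rangle$ for $\nu=0$. Averaging (3) gives

$$tW'(t)=tE(t)+\nu d.\tag{5}$$

This also holds for $\nu=0$. Indeed, $h+x^2/2t$ is convex in $x$, so by homogeneity it is almost surely differentiable at $x=0$. The maximizing point $y_*$ is then unique and bounded, and $\partial_th=y_*^2/2t^2=\frac12(\nabla h)^2$.

By (4), $W$ is a convex function of $1/t$, so $t^2W'(t)$ is non-decreasing. Hence for any $A>1$

$$\frac{W(t)-W(t/A)}{A-1}\le tW'(t)\le2\,[W(2t)-W(t)].\tag{6}$$

## 2. Bounded random initial condition. Two inequalities.

Let $\eta_x=H-\phi_x$ be the distance to the upper wall. Given all other heights, $\phi_x$ has density proportional to $e^{-d(s-a_x)^2}$ on $[-H,H]$, where $a_x$ is the mean of its neighbours. This kernel is smooth and positive. So the one-point density $p(s)$ of $\mu$ is smooth and positive, and the finite-volume densities converge to it together with their derivatives. It is even, and log-concave by (A3). We define

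$$\rho=p(H),\qquad\gamma=\max\{1,\,-p'(H)/p(H)\}.$$

Log-concavity gives

$$\rho\le\frac1{2H},\qquad\rho\le p(H-s)\le\rho e^{\gamma s}\quad(0\le s\le2H).\tag{7}$$

Differentiating the kernel, we have for a neighbour $e$ of the origin

$$-p'(H)/p(H)=2d\,\langle\eta_e\,|\,\phi_0=H\rangle\le4dH.\tag{8}$$

Let $\rho_x^\Lambda$ be the density of $\phi_x$ at $H$ under $\mu_\Lambda$. By (A2), $\rho_x^\Lambda\uparrow\rho$.

**1). Comparison with independent heights.** Take numbers $s_x\ge0$, finitely many of them non-zero. By (A3) the function $\epsilon\mapsto\ln\mu_\Lambda(\eta_x\ge\epsilon s_x\text{ for all }x)$ is concave. It vanishes at $\epsilon=0$ and has slope $-\sum\rho_x^\Lambda s_x$ there. Letting $\Lambda\uparrow\mathbb Z^d$, we get

$$\mu(\eta_x\ge s_x\text{ for all }x)\le\exp\Big(-\rho\sum_xs_x\Big).\tag{9}$$

Now let $f_x:[0,\infty)\to[0,1]$ be non-increasing functions. We claim that

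$$\prod_x\big[1-\langle f_x(\eta_x)\rangle\big]\le\Big\langle\prod_x[1-f_x(\eta_x)]\Big\rangle\le\exp\Big[-\rho\sum_x\int_0^\infty ds\,e^{-\rho s}f_x(s)\Big].\tag{10}$$

It suffices to consider finite products. The left inequality is (A1). For the right one, choose independent thresholds $s_x\in[0,\infty]$ with ${\rm Prob}(s_x\le s)=1-f_x(s)$ for almost every $s$. The middle term is then the average of the left side of (9) over the thresholds. The average of $e^{-\rho s_x}$ is $1-\rho\int e^{-\rho s}f_x(s)\,ds$, and (10) follows.

**2). A sum rule.** Let $f$ and $k$ be smooth increasing functions on $[-H,H]$, with $k\ge0$. We claim that

$$\sum_{y\ne0}{\rm Cov}\big(f(\phi_0),k(\phi_y)\big)\le\frac{\langle k\rangle}{\rho}\Big[\langle f'\rangle-\rho\big(f(H)-\langle f\rangle\big)\Big].\tag{11}$$

Every term on the left is non-negative by (A1).

The proof uses the Ward identity for a uniform shift of the field. Work with $\mu_\Lambda$ and put $\tilde f=f(\phi_0)-\langle f(\phi_0)\rangle$. Apply $\sum_y\partial/\partial\phi_y$ to the product of $\tilde f$ and the weight, and integrate over $[-H,H]^\Lambda$. This gives

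$$\langle f'(\phi_0)\rangle-\sum_yn_y\langle\tilde f\phi_y\rangle=\sum_y\rho_y^\Lambda\Big[\langle\tilde f\,|\,\phi_y=H\rangle-\langle\tilde f\,|\,\phi_y=-H\rangle\Big],$$

where $n_y$ counts the neighbours of $y$ outside $\Lambda$.

By (A1), $\langle\tilde f\phi_y\rangle\ge0$, and $\langle\tilde f\,|\,\phi_y=s\rangle$ is non-decreasing in $s$. The latter has mean zero, so it is non-positive at $s=-H$. Its monotonicity also gives $\langle\tilde f\,k(\phi_y)\rangle\le\langle k(\phi_y)\rangle\langle\tilde f\,|\,\phi_y=H\rangle$. Therefore

$$\rho_0^\Lambda\big(f(H)-\langle f(\phi_0)\rangle\big)+\sum_{y\ne0}\rho_y^\Lambda\,\frac{\langle\tilde f\,k(\phi_y)\rangle}{\langle k(\phi_y)\rangle}\le\langle f'(\phi_0)\rangle .$$

Fatou's lemma, as $\Lambda\uparrow\mathbb Z^d$, gives (11).

## 3. Diffusion equation

The linear problem serves as a reference. For $h=g_t*h_o$ we have $\partial_jh(0,t)=\sum_xc_x\phi_x$, where $c_x=-\int_{{\cal C}_x}\partial_jg_t$. As $\nu t\to\infty$, for each fixed $y$,

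$$\sum_xc_xc_{x+y}\simeq\int(\partial_jg_t)^2=\frac1{4\nu t\,(8\pi\nu t)^{d/2}},\tag{12}$$

and the left side never exceeds $\sum c_x^2$ in absolute value. Eq. (11) with $f(s)=k(s)=s+H$ shows that $\chi=\sum_y\langle\phi_0\phi_y\rangle$ is finite and positive. Hence

$$E(t)\simeq\frac{\chi\,d}{8\nu t\,(8\pi\nu t)^{d/2}}.$$

In two dimensions the exponent is $-2$ for every $H$, as one also expects from the mass gap$^8$. The continuously varying exponent of Ref. 1 is therefore not a property of the restricted weight.

## 4. Burgers turbulence. Late stages in any dimension.

For $0<b<\infty$ put $f_b(s)=1-\exp(-e^{bs})$, and let $f_\infty$ be the indicator of $s>0$. Define

$$I_b(\sigma)=\int_{\mathbb R^d}dz\int_0^\infty dr\,f_b\big(\sigma-r-\tfrac12z^2\big),\qquad\Theta(b)=\frac d2\Big[\int_{-\infty}^\infty d\sigma\,I_be^{-I_b}-\frac1b\Big].\tag{13}$$

Appendix B shows that $\Theta$ is positive and continuous on $(0,\infty]$, and gives its limits.

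The precise form of (2) is as follows. *For each $\epsilon>0$ there is $\epsilon'>0$, depending only on $\epsilon$ and $d$, such that the ratio of the two sides of (2) is within $\epsilon$ of one whenever $H\ge1$, $\gamma\nu\le\epsilon'$ and $\gamma\delta\le\epsilon'$.*

To prove it, take any sequence of parameters $(H,\nu,t)$ with $\gamma\nu\to0$ and $\gamma\delta\to0$. Passing to a subsequence, we may assume that $b=\beta\delta$ has a limit $b_*\in[0,\infty]$. We must show that the ratio tends to one. There are two cases.

**1). $b_*>0$.** This case includes $\nu=0$. Fix $b_0\in(0,b_*)$ and put $L=\sqrt{t\delta}$. Then $\rho\delta L^d=1$, so $L\to\infty$. Fix $\theta>0$ and define $Y$ by

$$e^{-bY}=\int dy\,e^{\beta[h_o(y)-H-y^2/2\theta t]}=\sum_xe^{-b(q_x+\eta_x/\delta)}.$$

By the mean value theorem, $q_x=y_x^2/2\theta L^2$ for some non-random point $y_x\in{\cal C}_x$ (given $U$). For $\nu=0$ we take $y_x$ nearest to the origin and $Y=\min_x(q_x+\eta_x/\delta)$. In both cases $\langle Y\rangle=[H-W(\theta t)]/\delta$.

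The integral representation of the logarithm used in Refs. 1 and 2 now reads

$$\langle Y\rangle=\frac{c_E}b+\int d\sigma\,[R(\sigma)-{\bf 1}_{\sigma<0}],\qquad R(\sigma)=\Big\langle\prod_x\big[1-f_b(\sigma-q_x-\eta_x/\delta)\big]\Big\rangle,\tag{14}$$

where $c_E$ is Euler's constant. We apply (10) and (7) to $R$ and put $s=\delta r$. This gives

$$\prod_x\big(1-A_x(\gamma)\big)\le R(\sigma)\le\exp\Big[-\sum_xA_x(-\rho)\Big],\qquad A_x(\alpha)=L^{-d}\int_0^\infty dr\,e^{\alpha\delta r}f_b(\sigma-q_x-r).$$

Eventually $f_b(s)\le\min(1,e^{b_0s})$, while $\gamma\delta$ and $\rho\delta$ tend to zero. So for fixed $\sigma$ the $A_x$ are uniformly $O(L^{-d})$. By dominated convergence, the Riemann sums $\sum A_x(\gamma)$ and $\sum A_x(-\rho)$ both tend to $\theta^{d/2}I_{b_*}(\sigma)$. Hence $R\to\exp(-\theta^{d/2}I_{b_*})$.

The same bounds control the tails in (14), with constants depending on $\theta$ and $b_0$. For $\sigma<0$ we have $1-R\le\sum A_x(\gamma)\le Ce^{b_0\sigma}$. For $\sigma\ge2$ we keep only $r\le1$ and $q_x\le\sigma-1$, where $f_b\ge1-1/e$, and find $R\le\exp(-c\sigma^{d/2})$. Therefore

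$$\frac{H-W(\theta t)}\delta\to\frac{c_E}{b_*}+\int d\sigma\,\big[e^{-\theta^{d/2}I_{b_*}(\sigma)}-{\bf 1}_{\sigma<0}\big].$$

The left side is concave in $1/\theta$ and the limit is differentiable, so the derivatives converge as well. At $\theta=1$ we obtain $tW'(t)/\delta\to\frac d2\int I_{b_*}e^{-I_{b_*}}d\sigma$. Subtracting $\nu d/\delta=d/2b$ according to (5) gives $tE/\delta\to\Theta(b_*)$.

**2). $b_*=0$.** Now

$$\tau=\rho\nu\,(\nu t)^{d/2}=(2b)^{-1-d/2}\to\infty,$$

and so $\nu t\to\infty$. Put $u_x=e^{-\beta\eta_x}$ and $\bar u=\langle u_x\rangle$. Since $\gamma/\beta\to0$, Eq. (7) gives $\bar u\simeq\rho/\beta\to0$ and ${\rm Var}\,u_x\simeq\rho/2\beta$. The sum rule (11) with $f=k=e^{\beta(s-H)}$ gives

$$\sum_{y\ne0}{\rm Cov}(u_0,u_y)\le\bar u\,\Big[\frac{\beta\bar u}\rho-1+\bar u\Big]=o({\rm Var}\,u_0).\tag{15}$$

So the correlations of $u$ are negligible, however long the correlation length of $\phi$ may be.

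Let $Z=e^{\beta(h-H)}/\bar u$, so that $E=\langle(\nabla Z)^2/Z^2\rangle/2\beta^2$. At the origin $Z=\sum w_xu_x/\bar u$ with $w_x=\int_{{\cal C}_x}g_t$, and $\partial_jZ=\sum c_x(u_x-\bar u)/\bar u$. From (12) and (15),

$$\langle(Z-1)^2\rangle\le\frac C\tau,\qquad V\equiv\langle(\nabla Z)^2\rangle\simeq\frac\beta{2\rho}\,\frac d{4\nu t(8\pi\nu t)^{d/2}}\asymp\frac1{\tau\nu t}.$$

By (B.2), $V/2\beta^2\simeq\delta\,\Theta(b)/t$. It remains to show that $\langle(\nabla Z)^2/Z^2\rangle\simeq V$.

Each summand of $\partial_jZ/\sqrt{V/d}$ is bounded by $C\tau^{-1/2}$, and the variance of the sum tends to one. If the $u_x$ were independent, the sum would have a standard normal limit by Lindeberg's theorem. By (A5) and (15), the actual characteristic function differs from the independent one by $o(1)$, so the limit is the same. Since the second moments also converge, $(\nabla Z)^2/V$ is uniformly integrable. As $Z\to1$ in probability, for any fixed $z_0\in(0,1)$

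$$\big\langle(\nabla Z)^2Z^{-2}\,{\bf 1}_{Z\ge z_0}\big\rangle\simeq V.\tag{16}$$

To treat small $Z$, use the right inequality of (10) and keep only $s\le1/\beta$. For any $\xi>0$,

$$\langle e^{-\xi Z}\rangle\le\exp\Big[-c\rho\nu\sum_x\min(1,\xi w_x/\bar u)\Big].$$

We have $w_x/\bar u\ge(c/\tau)e^{-x^2/2\nu t}$. Take $\xi=\tau e^r$ with $r\ge0$, and keep the sites with $x^2\le2\nu t(1+r)$. This gives

$$\langle\exp(-\tau e^rZ)\rangle\le\exp[-c_1\tau(1+r)^{d/2}].$$

For $r=0$ and $z_0=\frac12\min(c_1,1)$, Markov's inequality yields ${\rm Prob}(Z<z_0)\le e^{-c_1\tau/2}$. For general $r$ it yields ${\rm Prob}(Z<e^{-r}/\tau)\le\exp[1-c_1\tau(1+r)^{d/2}]$. So the negative part of $\ln Z$ has $L^2$ norm $O(\ln\tau)$.

Finally, let a bar denote the average over $y$ with weight $g_t(y)e^{\beta h_o(y)}$. Then $\nabla Z/Z=\bar y/2\nu t$, and Jensen's inequality gives

$$\nu t\,\frac{(\nabla Z)^2}{Z^2}\le\frac{\overline{y^2}}{4\nu t}\le2\ln\overline{e^{y^2/8\nu t}}=2\ln\frac{2^{d/2}Z(0,2t)}{Z(0,t)}.$$

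Since $\langle Z(0,2t)\rangle=1$, the right side has $L^2$ norm $O(\ln\tau)$. By the Schwarz inequality, the event $Z<z_0$ contributes at most $C(\nu t)^{-1}e^{-c_1\tau/4}\ln\tau=o(V)$. Together with (16), this completes the proof of (2).

The two limits of (2) are

$$E\simeq\Theta(\infty)\,\rho^{-\frac2{d+2}}\,t^{-\frac{2d+2}{d+2}}\quad(\delta\gg\nu),\qquad E\simeq\frac d{8\rho t\,(8\pi\nu t)^{d/2}}\quad(\delta\ll\nu).\tag{17}$$

In one dimension the exponents are $-4/3$ and $-3/2$. So the middle stage for the restricted weight differs from the $t^{-2}$ found in Ref. 1 for the folded path.

## 5. The wall density in two dimensions

From now on $d=2$. Define

$$m(N)=\sqrt{2/\pi}\,\big[\ln N-\tfrac38\ln\ln(N+2)\big].$$

For $N,K\ge1$ we have $\frac13\ln K\le m(KN)-m(N)\le\ln K$. It is convenient to let $\ell=\ell(H)$ be the solution of $m(\ell)=H$. This changes the $\ell$ of (1) by a bounded factor, and $e^s\le\ell(H+s)/\ell(H)\le e^{3s}$ for $s\ge0$. We shall prove that for all $H\ge1$

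$$\gamma\le C,\qquad\rho\asymp\ell^{-2}.\tag{18}$$

**1). The bound on $\gamma$.** For bounded $H$ it follows from (8). Let $K$ be a constant to be fixed below, and let $G_N$ be the covariance of $P_{B_N}$. For large $H$, (A7) allows us to choose $N$ such that $\alpha=2H/G_N(0,0)$ lies in $[K,2K]$.

Condition on $\phi_0=H$ and on the heights outside $B_N$. By (A1), the field inside only becomes lower if the outside heights are replaced by $-H$ and the lower wall is removed. So $\eta$ is stochastically dominated by a free field $\psi$ with $\psi_0=0$ and $\psi=2H$ outside $B_N$, conditioned on $\psi\ge0$.

Before this conditioning, $\psi_x$ has mean $\alpha[G_N(0,0)-G_N(0,x)]$ and variance at most $C\ln(1+|x|)$. The bracket equals $1/4$ at the neighbours of the origin. It is at least $1/4$ for all $x\ne0$ by the maximum principle. With (A7), it is therefore at least $c\ln(1+|x|)$. Thus

$${\rm Prob}(\psi_x<0)\le(1+|x|)^{-cK^2}.$$

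Fix $K$ so that the sum over $x\ne0$ is at most $1/2$. Then $\langle\eta_e\,|\,\phi_0=H\rangle$ is at most twice the unconditioned mean of $|\psi_e|$, which is bounded. Eq. (8) gives $\gamma\le C$.

**2). A gaussian comparison.** Fix $N\ge1$. Split the lattice into $A_0=B_N$ and $A_j=B_{2^jN}\setminus B_{2^{j-1}N}$, $j\ge1$. Let $k$ be an integer and $N_j=2k4^jN$. Take independent fields $\phi^{(j)}$ with laws $P_{B_{N_j}}$, and put

$$X_x=\phi^{(j)}_{k2^jx}\qquad(x\in A_j).$$

By (A7), two distinct points of the same $A_j$ satisfy

$${\rm Var}(X_x-X_y)\ge\pi^{-1}\ln[k(1+|x-y|)]-C.$$

For $x\in A_i$ and $y\in A_j$ with $i<j$, the variance is $(2\pi)^{-1}\ln(N_iN_j)+O(1)$. The same bound then holds, because $1+|x-y|\le2^{j+2}N$.

So we can fix an absolute $k$ such that the increments of $X$ have larger variances than those of every $P_\Lambda$. We use (A4) to pass from $\mu_\Lambda$ to $P_\Lambda$ and then to $X$, and let $\Lambda\uparrow\mathbb Z^2$. For any set of sites, any constants $d_x\geq0$ and any $\beta'\in(0,\infty]$,

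$$\Big\langle\frac1{\beta'}\ln\sum_xe^{\beta'(\phi_x-d_x)}\Big\rangle\le\Big\langle\frac1{\beta'}\ln\sum_xe^{\beta'(X_x-d_x)}\Big\rangle.\tag{19}$$

Here $\beta'=\infty$ means the supremum, and infinite sets are reached by monotone convergence.

**3). Upper bound on $\rho$.** By (19) and (A6), $\langle\max_{B_N}\phi\rangle\le m(N)+C_1$. On the other hand, (9) gives $\langle\min_{B_N}\eta\rangle\le1/(\rho|B_N|)$. For large $H$ take $N=\lfloor\ell(H-C_1-1)\rfloor\asymp\ell$. The two bounds then give $1\le1/(\rho|B_N|)$, so $\rho\le C\ell^{-2}$. For bounded $H$ this follows from (7).

**4). Lower bound on $\rho$.** The function $\Psi(s)=\ln P_{B_N}(\max|\phi|\le s)$ is concave by (A3), and

$$\Psi'(H)=2\sum_x\rho_x^{B_N}\le2\rho|B_N|.$$

Let $M_N=\max_{B_N}\phi$. By (A6) there is an absolute $K$ with $P_{B_N}(|M_N-m(N)|\ge K)\le1/8$ for all $N$. Take $N=\lceil\ell(H+K)\rceil\asymp\ell$, so that $H+K\le m(N)\le H+K+1$. Then $\Psi(H)\le\ln\frac18$ and $\Psi(H+2K+1)\ge\ln\frac34$. Concavity gives $(2K+1)\Psi'(H)\ge\ln6$, so $\rho\ge c\,\ell^{-2}$. This proves (18).

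## 6. Burgers turbulence in two dimensions

It remains to treat times up to $\ell^2$. Put $\beta_1=2\sup_H\gamma$, which is finite by (18). We show that for $\beta\ge\beta_1$ and any $K\ge1$

$$|W(t)-m(\sqrt t)|\le C(K),\qquad1\le t\le K\ell^2.\tag{20}$$

Let $N=\lceil\sqrt t\rceil$, so that $m(N)=m(\sqrt t)+O(1)$.

**1). Lower bound.** Keeping one cell in (4) gives $W\ge\langle\max_{B_N}\phi\rangle-C$. By symmetry, $\langle\max_{B_N}\phi\rangle=\langle\omega\rangle$, where $\omega=\frac12(\max_{B_N}\phi-\min_{B_N}\phi)$.

Take $\Lambda\supset B_N$. Move the walls over $B_N$ to $\pm(H+s)$, leaving the other walls in place. The $s$-derivative of the logarithm of the partition function is twice the sum of the wall densities over $B_N$. By (A2) and (18) it is at most

$$2|B_N|\,\rho(H+s)\le CN^2\ell^{-2}e^{-2s}.$$

Integrating over $s$, we see that removing these walls multiplies the partition function by at most $C(K)$. So $\mu_\Lambda\le C(K)\mu_\Lambda^\circ$, where $\mu_\Lambda^\circ$ has no walls over $B_N$.

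Under $\mu^\circ_\Lambda$, given the outside heights, the field in $B_N$ is a field with law $P_{B_N}$ plus a fixed function. The set $\{\omega\le s\}$ is convex and symmetric. Anderson's inequality (A3) and (A6) give, for $r>0$,

$$\mu_\Lambda(\omega\le m(N)-r)\le C(K)\,P_{B_N}(\omega\le m(N)-r)\le2C(K)\,P_{B_N}(M_N\le m(N)-r)\le\frac{C'(K)}{r^2}.$$

Integrating over $r\ge1$ and letting $\Lambda\uparrow\mathbb Z^2$ gives $\langle\omega\rangle\ge m(N)-C''(K)$.

**2). Upper bound.** First consider $S_n=\beta_1^{-1}\ln\sum_{B_n}e^{\beta_1\phi_x}$ under $P_{B_n}$. For $s\ge2$ put $H'=m(n)+s$, so that $\ell(H')\ge n$. We compare with the infinite system with walls at $\pm H'$. By (A2), (7) and (18),

$$\Big\langle\sum_{x\in B_n}e^{\beta_1(\phi_x-H')}\,{\bf 1}_{\max|\phi|\le H'}\Big\rangle_{P_{B_n}}\le2|B_n|\,\frac{\rho(H')}{\beta_1-\gamma(H')}\le C.$$

Markov's inequality gives

$$P_{B_n}(S_n>m(n)+2s)\le P_{B_n}(\max|\phi|>m(n)+s)+Ce^{-\beta_1s}.$$

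With (A6) it follows that $\langle(S_n-m(n))_+^2\rangle\le C$ for all $n$.

Return to (4). On the cells of $A_j$ we have $y^2/2t\ge d_j$, where $d_0=0$ and $d_j=4^j/8$ for $j\ge1$. The expression $\beta^{-1}\ln\sum e^{\beta(\cdots)}$ decreases with $\beta$, so we may replace $\beta$ by $\beta_1$ and apply (19). The result is

$$W\le\Big\langle\frac1{\beta_1}\ln\sum_je^{\beta_1(S^{(j)}-d_j)}\Big\rangle,$$

where $S^{(j)}$ is $S_{N_j}$ evaluated on $\phi^{(j)}$. Put $T_j=(S^{(j)}-m(N_j))_+$ and use $m(N_j)\le m(N)+C+2j$. Then

$$W\le m(N)+C+\frac1{\beta_1}\ln\sum_je^{\beta_1(2j-d_j/2)}+\sum_j\big\langle(T_j-d_j/2)_+\big\rangle.$$

The first sum converges. In the second, $\langle T_0\rangle\le C$, and the term with $j\ge1$ is at most $\langle T_j^2\rangle/2d_j\le C4^{-j}$. This proves (20).

**3). The three stages.** By (18), $\gamma$ is bounded and $\delta=(\rho t)^{-1/2}\asymp\ell/\sqrt t$. So Section 4 applies with $\epsilon=1/2$ once $t\ge K\ell^2$ and $\nu\le\nu_1$, for absolute constants $K\ge1$ and $\nu_1\le1$. By Appendix B, $\Theta(b)\asymp\min(1,b)$. Hence

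$$E\asymp\min\{\ell t^{-3/2},\ \ell^2/\nu t^2\},$$

which is (1) in this range.

For $t\le K\ell^2$ we use (20) with $2K$ in place of $K$. Choose an absolute $A$ with $\frac16\ln A\ge2C(2K)+1$. For $t\ge t_0=A$ we then have $W(t)-W(t/A)\ge1$ and $W(2t)-W(t)\le C$. By (5) and (6),

$$\frac1{A-1}-2\nu\le tE(t)\le C.$$

Take $\nu_0=\min\{\nu_1,\,1/2\beta_1,\,1/4(A-1)\}$. Then $E\asymp1/t$. The right side of (1) is also of order $1/t$ in this range, so (1) is proved.

The amplitudes can now be collected. During the first stage, $3\le t\le\ell^2$, Eqs. (4) and (20) give the mean height of the interface,

$$\langle h\rangle=\Big(\frac1{\sqrt{2\pi}}-2\nu\Big)\ln t-\frac3{4\sqrt{2\pi}}\ln\ln t+O(1),$$

uniformly in $H$. Since $E=\partial_t\langle h\rangle$, this fixes $tE$ on logarithmic average. For the other two stages (17) gives, as $\nu\to0$ and uniformly in $H$,

$$E\simeq\frac1{4\sqrt\rho\;t^{3/2}}\quad(\ell^2\ll t\ll\ell^2/\nu^2),\qquad E\simeq\frac1{32\pi\rho\,\nu t^2}\quad(t\gg\ell^2/\nu^2).$$

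In the original units the first stage ends at

$$t_1\asymp\frac{a^2}{\lambda\sqrt D}\Big(\frac H{\sqrt D}\Big)^{3/4}e^{H\sqrt{\pi/D}}.$$

## 7. Conclusion

The three-stage relaxation proposed in Ref. 1 for one dimension also takes place in the critical dimension $d=2$. There its exponents are $-1$, $-3/2$, $-2$, and both crossover times are known up to constants. Concavity in the position of the wall and the FKG inequality enclose the correlated field between two independent ones. For this reason one number, $\rho$, governs the late decay in every dimension.

Some questions are left open. The amplitude of the first stage is obtained only on logarithmic average. Viscosities above $\nu_0$, where a freezing transition is expected$^7$, are not covered. For $d\ne2$ we have treated only the last two stages, and the lattice cut-off is kept throughout.

## Appendix A. Results used in the text

**(A1)** *FKG inequality*$^{10}$. Consider the lattice free field with any boundary values and with each height restricted to an interval. Increasing functions are positively correlated, and the law increases stochastically with the boundary values and with any conditioned height. Positive correlation passes to $\mu$.

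**(A2)** *Absolute values*$^{11}$. The density of $(|\phi_x|)$ under $P_\Lambda$ satisfies the FKG lattice condition. So under constraints $|\phi_x|\le H_x$, with $0\le H_x\le\infty$, the law of $(|\phi_x|)$ increases stochastically with the $H_x$. This includes enlarging $\Lambda$. Given $|\phi|$, the signs form an Ising ferromagnet, so by Griffiths' inequality the moments of $\mu_\Lambda$ increase with $\Lambda$. Hence $\mu$ exists and is invariant under lattice symmetries and $\phi\to-\phi$.

**(A3)** *Log-concavity.* Marginals of log-concave functions are log-concave$^{12}$. A centred gaussian measure of a symmetric convex set does not increase when the set is translated$^{13}$.

**(A4)** *Comparison of means.* Conditioning a centred gaussian vector on a symmetric convex set does not increase the mean of a convex function$^{14}$. For a centred gaussian vector $X$, the mean of $\beta^{-1}\ln\sum e^{\beta(X_x-d_x)}$, $0<\beta\le\infty$, does not decrease when all ${\rm Var}(X_x-X_y)$ increase (Sudakov–Fernique; this form is proved in Ref. 15).

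**(A5)** *Newman's inequality*$^{16}$. If increasing functions of the variables $u_x$ are positively correlated, then

$$\Big|\big\langle e^{i\sum r_xu_x}\big\rangle-\prod\big\langle e^{ir_xu_x}\big\rangle\Big|\le\frac12\sum_{x\ne y}|r_xr_y|\,{\rm Cov}(u_x,u_y).$$

**(A6)** *The maximum in $d=2$.* Under $P_{B_N}$, the maximum $M_N$ has mean $m(N)+O(1)$ (Ref. 17) and bounded variance (Ref. 18). The field of these papers is twice ours.

**(A7)** *Green functions in $d=2$* (Ref. 19). For $x\in B_{N/2}$ and $y\in B_N$,

$$G_N(x,y)=(2\pi)^{-1}\ln\frac N{1+|x-y|}+O(1).$$

Under any $P_\Lambda$, ${\rm Var}(\phi_x-\phi_y)\le\pi^{-1}\ln(1+|x-y|)+C$.

## Appendix B. The function $\Theta(b)$ defined by (13)

Put $q=1+d/2$. Integrating over $z$ and $r$ at fixed $w=r+z^2/2$ gives

$$I_b(\sigma)=\frac{(2\pi)^{d/2}}{\Gamma(q)}\int_0^\infty dw\,w^{d/2}f_b(\sigma-w).$$

Continuity of $\Theta$ on $(0,\infty]$ follows by dominated convergence, with the tail bounds used in Section 4. For $b=\infty$ we have $I_\infty=(2\pi)^{d/2}\sigma_+^q/\Gamma(q+1)$, so

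$$\Theta(\infty)=\frac d{d+2}\,\Gamma\Big(1+\frac1q\Big)\Big[\frac{\Gamma(q+1)}{(2\pi)^{d/2}}\Big]^{1/q}.\tag{B.1}$$

This equals $1/4$ for $d=2$.

For finite $b$ we have $I_b(\sigma)=\kappa J(e^{b\sigma})$, where $\kappa=(2\pi)^{d/2}b^{-q}$ and

$$J(u)=\frac1{\Gamma(q)}\int_0^\infty dw\,w^{d/2}\big(1-e^{-ue^{-w}}\big)=u-\frac{u^2}{2^{q+1}}+O(u^3).$$

The function $J$ is increasing, unbounded and strictly concave. Using $\kappa\int_0^\infty J'e^{-\kappa J}du=1$, we obtain

$$\Theta(b)=\frac{\kappa d}{2b}\int_0^\infty du\,\Big[\frac{J(u)}u-J'(u)\Big]e^{-\kappa J(u)}>0.$$

As $b\to0$ we have $\kappa\to\infty$, and the integral is dominated by small $u$, where the bracket is $u/2^{q+1}+O(u^2)$. Laplace's method gives

$$\Theta(b)\simeq\frac d8\Big(\frac b{4\pi}\Big)^{d/2}.\tag{B.2}$$
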